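\documentclass[10pt, oneside, a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\bfseries}{\thesection.}{0.3em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.3em}{}[.~--]

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\li}{li}

\title{Explicit points and unbounded rank\\ in Griffon's family of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Griffon proved that the elliptic curves $E_d: y^2=x(x^2+t^{2d}x-4t^{2d})$ over $\F_q(t)$, with $q$ odd, have unbounded rank and unbounded average rank. His proof computes their $L$-functions and invokes a known case of the BSD conjecture. We obtain the same theorem, with its quantitative bounds, by writing down points on a $2$-isogenous curve. The independence of the points is read off from their first coordinates modulo squares.

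\medskip
\noindent{\it Math. Subj. Classification:} 11G05, 14G05, 11N25.

\section*{Introduction}

Fix a power $q$ of an odd prime $p$, and write $K=\F_q(t)$. Ranks of elliptic curves over $K$ are unbounded, by Tate and Shafarevich \cite{TS} in the isotrivial case and by Ulmer \cite{U02} in the nonisotrivial case. The usual proofs have two steps: one finds a zero of high order of an $L$-function, as in \cite{U07}, and one proves the BSD conjecture for the curve, as in Berger's work \cite{Ber}. For a few families, explicit points are known instead (see for instance \cite{U14,DO}).

One of Berger's families, whose ranks were left undecided in \cite{Ber}, is
\[ E_d:\qquad y^2=x\,(x^2+t^{2d}x-4t^{2d}) \qquad (d\geq 1). \]
Put $\varrho(d):=\rk E_d(K)$. This note gives a short proof of the main theorem of \cite{Gri}, in its quantitative form (Theorems 1, 6.4 and 6.7 there).

\begin{itheo}[Griffon]\label{A}
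Neither $\varrho(d)$ nor its average is bounded. More precisely:
\begin{enumerate}
\item[\rm(a)] The inequality $\varrho(d)\geq \log\sqrt q\cdot d/\log d$ holds for infinitely many odd $d$ and for infinitely many even $d$.
\item[\rm(b)] There is an absolute constant $\alpha>1/2$ such that, once $x$ is large in terms of $p$,
\[ \frac1x\sum_{d\leq x}\varrho(d)\geq x^\alpha. \]
\end{enumerate}
\end{itheo}

Griffon determines the reduction types of $E_d$, expresses its $L$-function through Jacobi sums, and evaluates these sums in the supersingular case. He then passes from analytic to algebraic rank by Berger's theorem, which rests on the Tate conjecture for products of curves. We replace all of these steps by a direct proof of the following bound.

\begin{itheo}\label{B}
Let $n\geq1$ satisfy $q^n\equiv 1 \bmod 4$ (as every even $n$ does). Then $\varrho(d)\geq d/n-2$ for every odd divisor $d$ of $q^n+1$.
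\end{itheo}

Its proof uses one polynomial identity, the formula for a $2$-isogeny, and the Mordell--Weil theorem. For $N=(q^n+1)/2$, each root $a$ of $t^{2N}+16$ gives a point with first coordinate $t^N(t-a)^N$ on a curve isogenous to $E_N$. As $N$ is odd, these coordinates are independent modulo squares.

The closest earlier work is Ulmer's treatment of the Legendre curve in \cite[\S\S3--4]{U14}, and the strategy is his: produce points from the additivity of Frobenius, separate them by a descent map, and sum them over Galois orbits. Our contribution is the points of Proposition~\ref{points}, which to our knowledge are new. The passage from a bound like Theorem~\ref{B} to assertion (b) is due to Pomerance and Shparlinski \cite{PS}. Griffon quotes their construction; we prove the variant that we need.

Section~\ref{s1} introduces the isogenous curves and the points, and section~\ref{s2} proves Theorem~\ref{B}. Theorem~\ref{A} is deduced in section~\ref{s3}. Assertion (a) (\S\ref{s31}) and the unboundedness of the average (\S\ref{s32}) need no analytic number theory. For the exponent in (b) (\S\ref{s33}) we use the theorems of Bombieri--Vinogradov and Brun--Titchmarsh, and we find that any $\alpha<0.51$ will do.

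\section{The curves $E_d$ and an isogenous family}\label{s1}

\begin{center}
\emph{In all that follows, $q$ is a power of an odd prime $p$, and $K=\F_q(t)$.}
\end{center}

The introduction of \cite{Gri} uses the model $Y^2+2t^dXY-4t^{2d}Y=X^3-6t^dX^2+8t^{2d}X$ for $E_d$. The substitution $x=X-2t^d$, $y=Y+t^dx$ turns it into ours.

\subsection{The isogeny and the descent map}
Let $F$ be a field of characteristic $\neq2$, and let $C$ be an elliptic curve $y^2=x(x^2+ux+v)$ over $F$. Then $C$ is $2$-isogenous over $F$ to the curve $y^2=x(x^2-2ux+u^2-4v)$; see \cite[Example III.4.5]{Sil}. In particular, $E_d$ is $K$-isogenous to
\begin{equation}\label{Eprime}
E'_d:\qquad y^2=x\,\big((x-t^{2d})^2+16\,t^{2d}\big).
\end{equation}
The group $E'_d(K)$ is finitely generated by the Mordell--Weil theorem \cite[Lect.~1, \S5]{U11}. It has rank $\varrho(d)$, and at most four of its elements are killed by $2$. Therefore
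\begin{equation}\label{mod2}
\dim_{\F_2}E'_d(K)/2E'_d(K)\leq\varrho(d)+2.
\end{equation}
We shall bound the left-hand side from below with the classical descent map (\textit{cf.} \cite[\S4]{U14}).

\begin{lemm}\label{kappa}
For $C/F$ as above, define $\kappa:C(F)\to F^\times/F^{\times2}$ by $\kappa(\mathcal O)=1$, $\kappa(0,0)=v$, and $\kappa(x,y)=x$ if $x\neq0$. Then $\kappa$ is a homomorphism.
\end{lemm}

\begin{proof}
Since $\kappa(-P)=\kappa(P)$, it suffices to show that $\kappa(P_1)\kappa(P_2)\kappa(P_3)=1$ when $P_1,P_2,P_3\in C(F)$ are cut out by a line $y=\lambda x+\nu$. Their first coordinates are the roots of $x(x^2+ux+v)-(\lambda x+\nu)^2$. If $\nu\neq0$, these roots have product $\nu^2$. If $\nu=0$, one of the points is $(0,0)$ and the other two roots have product $v$.
\end{proof}

\subsection{Some explicit points}
The whole argument rests on the next computation.

\begin{prop}\label{points}
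Let $Q\equiv1\bmod4$ be a power of $p$, so that $N:=(Q+1)/2$ is odd. Let $a\in\overline{\F}_q$ satisfy $a^{2N}=-16$, and put $w:=t-a$. Then
\[ P_a:=\Big((tw)^N,\ \ t^N\,(tw)^{(N+1)/2}\,\big(t^{N-1}-w^{N-1}\big)\Big) \]
is a point of $E'_N$.
\end{prop}

\begin{proof}
Because $2N-1=Q$ is a power of $p$, we have
\[ -16=(t-w)^{2N}=(t-w)(t^{2N-1}-w^{2N-1})=(t^N-w^N)^2-tw\,(t^{N-1}-w^{N-1})^2. \]
At $x=(tw)^N$, the right-hand side of \eqref{Eprime} with $d=N$ is thus
\[ (tw)^N\,t^{2N}\big((w^N-t^N)^2+16\big)=t^{2N}\,(tw)^{N+1}\,(t^{N-1}-w^{N-1})^2. \qedhere \]
\end{proof}

\section{Divisors of $q^n+1$ and ranks}\label{s2}

Let $\omega(d)$ be the number of monic irreducible factors of $t^{2d}+16$ in $\F_q[t]$. We prove Theorem~\ref{B} in a slightly sharper form.

\begin{theo}\label{rank}
Let $n\geq1$ satisfy $q^n\equiv1\bmod4$, and let $d$ be an odd divisor of $q^n+1$. Then
\[ \varrho(d)+2\ \geq\ \omega(d)\ \geq\ d/n. \]
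\end{theo}

\begin{proof}
Put $Q=q^n$ and $N=(Q+1)/2$, and write $N=dm$. Let $A$ be the set of roots of $t^{2N}+16$. They lie in $\F_{Q^2}^\times$, since $a^{Q^2-1}=(-16)^{Q-1}=1$ for $a\in A$. The roots of the separable polynomial $t^{2d}+16$ are the $a^m$ with $a\in A$, so its irreducible factors over $\F_q$ have degree at most $2n$. Hence $\omega(d)\geq d/n$.

Now let $L=\F_{Q^2}(t)$ and $K_0=\F_q(t^m)$. The curve $E'_N$ is defined over $K_0$, and the substitution $t\mapsto t^m$ identifies $E'_d(K)$ with $E'_N(K_0)$. As $m$ divides $Q^2-1$, the $m$th roots of unity lie in $\F_{Q^2}$. The field $K_0$ is the subfield of $L$ fixed by the following automorphisms:
\[ \sigma:\ \text{the $q$th power map on coefficients},\qquad\quad \tau_\zeta:\ t\mapsto\zeta t\quad(\zeta^m=1). \]
The coordinates of $P_a\in E'_N(L)$ are homogeneous polynomials in $(t,a)$ over $\F_p$, of degrees $2N$ and $3N$. Since $\zeta^N=1$, it follows that
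\[ \sigma(P_a)=P_{a^q}\qquad\text{and}\qquad\tau_\zeta(P_a)=P_{a/\zeta}. \]

For each monic irreducible factor $f\in\F_q[t]$ of $t^{2d}+16$, let $A_f=\{a\in A: f(a^m)=0\}$. These $\omega(d)$ sets are nonempty, pairwise disjoint, and stable under $a\mapsto a^q$ and $a\mapsto a/\zeta$. The point $R_f:=\sum_{a\in A_f}P_a$ therefore belongs to $E'_N(K_0)$. As $N$ is odd, Lemma~\ref{kappa} applied to $E'_N/L$ gives
\[ \kappa(R_f)=\prod_{a\in A_f}t\,(t-a)\quad\text{in }L^\times/L^{\times2}. \]
For $a\in A_f$, the factor $t-a$ occurs once in this product and does not occur in the product for any other $f$. So the classes $\kappa(R_f)$ are independent over $\F_2$, and the $R_f$ are independent in $E'_N(K_0)/2E'_N(K_0)$. By \eqref{mod2}, we conclude that $\omega(d)\leq\varrho(d)+2$.
\end{proof}

\begin{rema}
(a) Theorem~\ref{rank} is only a lower bound, which is all that Theorem~\ref{A} requires. We do not recover the formula for the $L$-function in \cite{Gri}, nor the exact ranks derived from it.

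(b) The parity criterion of \cite{U07} fails for $E_1$, as noted in \cite{Ber,Gri}. It does hold for the curve $y^2=x(x^2+tx-4t)$, of discriminant $2^8t^3(t+16)$, whose pullback under $t\mapsto t^{2d}$ is $E_d$. This gives another route to large ranks, but one that still depends on the cohomological theory of $L$-functions and on Berger's theorem.
\end{rema}

\section{Growth of the rank in the family $\{E_d\}_{d\geq1}$}\label{s3}

Taking $n$ even and $d=(q^n+1)/2$ in Theorem~\ref{rank} already shows that $\limsup_d\varrho(d)=+\infty$. We now prove the rest of Theorem~\ref{A}.

\subsection{Large ranks (I): two explicit sequences}\label{s31}
To obtain the constant in assertion (a), we choose $n$ so that factors of small degree make up for the loss of $2$.

\begin{theo}
Let $k\geq4$ be even, and let $d$ be the odd integer $(q^{3k}+1)/2$. Then
\[ \varrho(2d)\ \geq\ \varrho(d)\ \geq\ \log\sqrt q\cdot\frac{2d}{\log 2d}\ \geq\ \log\sqrt q\cdot\frac{d}{\log d}. \]
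\end{theo}

\begin{proof}
The substitution $t\mapsto t^2$ embeds $E_d(K)$ in $E_{2d}(K)$, which gives the first inequality. The last one holds because $2d\leq d^2$.

We have $\omega(d)=\sum_a1/[\F_q(a):\F_q]$, where $a$ runs over the $2d$ roots of $t^{2d}+16$, all of which lie in $\F_{q^{6k}}$. The $q^k+1$ solutions of $a^{q^k+1}=-16$ lie in $\F_{q^{2k}}$. They thus satisfy $a^{q^{3k}}=a^{q^k}$, and are among these roots. Hence
\[ \omega(d)\geq\frac{2d}{6k}+(q^k+1)\Big(\frac1{2k}-\frac1{6k}\Big)=\frac d{3k}+\frac{q^k+1}{3k}\geq\frac d{3k}+2. \]
Theorem~\ref{rank} gives $\varrho(d)\geq d/(3k)$, and it remains to note that $3k\leq\log(2d)/\log q$.
\end{proof}

\subsection{Large ranks (II): the average}\label{s32}
The next statement also follows from Theorem~\ref{power}, but it has an elementary proof. We use Zsigmondy's theorem \cite{Zs}: for all integers $b\geq3$ and $j\geq3$, there is a prime modulo which $b$ has order exactly $j$.

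\begin{prop}
The function $x\mapsto\frac1x\sum_{d\leq x}\varrho(d)$ is unbounded.
\end{prop}

\begin{proof}
Otherwise, partial summation gives $\sum_{d\leq x}(\varrho(d)+2)/d=O(\log x)$. Take $n=2\cdot15^k$ and $x=N=(q^n+1)/2$. By Theorem~\ref{rank}, each divisor of $N$ contributes at least $1/n$ to this sum. So $N$ has $O(n^2)=O(225^k)$ divisors as $k\to\infty$.

However, for each of the $(k+1)^2$ divisors $e$ of $15^k$, there is a prime modulo which $q$ has order $4e$. This prime is odd and divides $q^{2e}+1$, hence it divides $N$. So $N$ has at least $2^{(k+1)^2}$ divisors, a contradiction for large $k$.
\end{proof}

\subsection{Large ranks (III): the exponent $\alpha$}\label{s33}
Below, $\ell$ and $r$ denote primes, and $\pi(z;j,c)$ is the number of primes up to $z$ congruent to $c$ modulo $j$. Besides Mertens' estimate $\sum_{r\leq z}\frac{\log r}{r-1}=\log z+O(1)$, we use two standard theorems.
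\begin{itemize}
\item \emph{Bombieri--Vinogradov} \cite[Chap.~II.8]{Ten}. For fixed $\eta<1/2$,
\[ \sum_{j\leq z^\eta}\ \max_{\gcd(c,j)=1}\Big|\pi(z;j,c)-\frac{\li z}{\phi(j)}\Big|=O\Big(\frac z{\log^2z}\Big). \]
\item \emph{Brun--Titchmarsh} \cite[Theorem 2]{MV}. If $j<z$ and $\gcd(c,j)=1$, then
\[ \pi(z;j,c)\leq\frac{2z}{\phi(j)\log(z/j)}. \]
\end{itemize}
The following lemma is of a well-known kind. Its proof is a crude version of the method of Goldfeld \cite{Gol} and Pomerance \cite{Pom}.

\begin{lemm}\label{smooth}
Fix coprime positive integers $b$ and $h$. For $z$ large enough, at least $1\%$ of the primes $\ell\leq z$ with $\ell\equiv b\bmod h$ are such that $\ell-1$ has no prime factor larger than $z^{0.49}$.
\end{lemm}

\begin{proof}
There are $\pi(z;h,b)\sim z/(\phi(h)\log z)$ primes $\ell\leq z$ with $\ell\equiv b\bmod h$. Let $\delta_r$ be the proportion of them for which $r\mid\ell-1$, and put
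\[ S(\beta,\gamma):=\sum_{z^\beta<r\leq z^\gamma}\delta_r\,\frac{\log r}{\log z}. \]
We have $S(0,1)\leq1$, because $\sum_{r\mid\ell-1}\log r\leq\log z$ for each $\ell$.

If $r\nmid h$, the primes counted by $\delta_r$ are those in one reduced class modulo $hr$. The primes $r\mid h$ contribute $o(1)$ to $S$. The theorems of Bombieri--Vinogradov and Mertens thus give $S(0,0.49)=0.49+o(1)$, so that
\[ S(0.49,1)\leq0.51+o(1). \]
For $z$ large and $z^{0.49}<r\leq z^{0.55}$, Brun--Titchmarsh gives $\delta_r\leq4.5/(r-1)$, since $2/0.45<4.5$. By Mertens' estimate,
\[ S(0.49,0.55)\leq4.5\cdot0.06+o(1)=0.27+o(1). \]
The proportion of $\ell$ for which $\ell-1$ has a prime factor larger than $z^{0.49}$ is therefore at most
\begin{align*}
\sum_{r>z^{0.49}}\delta_r
&\leq\frac{S(0.49,0.55)}{0.49}+\frac{S(0.55,1)}{0.55}
=\frac{S(0.49,1)}{0.55}+\Big(\frac1{0.49}-\frac1{0.55}\Big)S(0.49,0.55)\\
&\leq\frac{0.24}{0.55}+\frac{0.27}{0.49}+o(1)=0.987\ldots+o(1).\qedhere
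\end{align*}
\end{proof}

We finish with the construction of \cite[\S3]{PS}, which goes back to Erd\H os \cite{Erd}. We use primes $\ell\equiv5\bmod8$ where \cite{PS} uses $\ell\equiv3\bmod4$.

\begin{theo}\label{power}
Let $1/2<\alpha<0.51$. If $x$ is large in terms of $p$ and $\alpha$, then $\frac1x\sum_{d\leq x}\varrho(d)\geq x^\alpha$.
\end{theo}

\begin{proof}
As $E_d(\F_p(t))\subseteq E_d(K)$, we may assume that $q=p$. Fix $\theta$ with $0.49<\theta<1-\alpha$, and set
\[ z:=(\log x)^{1/\theta},\qquad k:=\lfloor\log x/\log z\rfloor. \]
Then $k\leq z^\theta$, $z^k\leq x$, and $z^k=x^{1+o(1)}$ as $x\to\infty$.

Choose a positive integer $b\equiv5\bmod8$ which is not a square modulo $p$. Let $\mathcal P$ be the set of primes $\ell\equiv b\bmod8p$ with $z/\log^2z<\ell\leq z$ such that $\ell-1$ has no prime factor larger than $z^{0.49}$. Lemma~\ref{smooth} gives $|\mathcal P|\gg_p z/\log z$, so that $|\mathcal P|=z^{1+o(1)}$.

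Let $M$ be the least common multiple of the odd integers $(\ell-1)/4$, for $\ell\in\mathcal P$. It is a product of at most $z^{0.49}$ prime powers, each at most $z$. Hence $\log M\leq z^{0.49}\log z=o(\log x)$. For $\ell\in\mathcal P$, quadratic reciprocity gives $\big(\frac p\ell\big)=\big(\frac\ell p\big)=-1$, that is, $p^{(\ell-1)/2}\equiv-1\bmod\ell$. As $2M$ is an odd multiple of $(\ell-1)/2$, the prime $\ell$ divides $p^{2M}+1$.

Let $d$ be a product of $k$ distinct elements of $\mathcal P$. Then $d$ is an odd divisor of $p^{2M}+1$, and $x\geq d\geq(z/\log^2z)^k=x^{1+o(1)}$. Theorem~\ref{rank} with $n=2M$ yields
\[ \varrho(d)\geq\frac d{2M}-2\geq x^{1+o(1)}, \]
uniformly in $d$. The number of such $d$ is
\[ \binom{|\mathcal P|}k\geq\Big(\frac{|\mathcal P|}k\Big)^k\geq z^{(1-\theta+o(1))k}=x^{1-\theta+o(1)}. \]
Thus $\frac1x\sum_{d\leq x}\varrho(d)\geq x^{1-\theta+o(1)}$, which exceeds $x^\alpha$ for large $x$.
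\end{proof}

This proves assertion (b), and completes the proof of Theorem~\ref{A}.

\end{document}
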